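# Interspecies entanglement of multi-component bosonic mixtures: a rigorous study beyond the Gutzwiller mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact ground state of the interexchange symmetric $n$-component Bose-Hubbard model in its super-counter-fluid (SCF) lobes. The interspecies entanglement entropy of these lobes was previously obtained for one species, from a single-site state chosen out of a degenerate Gutzwiller manifold. We determine it for the many-body ground state and for every partition of the species. On a hypercubic lattice with coordination number $z$, the entropy per site equals that of a hypergeometric distribution up to an error $O(z^{-1/2}\ln^{3/2}z)$. This holds throughout the interior of every lobe, uniformly in the volume. We also obtain the $1/z$ term of the energy and the nearest-neighbor counterflow correlation. In every fixed dimension we prove a volume law at weak hopping. In two of the lobes, the weak-hopping entropy converges to the hypergeometric value at the demixing point in every dimension.

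## I. Introduction

Bosonic mixtures in optical lattices can be insulating for the total density and superfluid for the relative motion of the species. This SCF phase was predicted for two components from the superexchange interaction [1,2] and has been observed with ultracold atoms [3]. With three or more components it has been investigated by simulations and by field theory [4].

Entanglement between the species is a natural way to characterize such phases. It has been calculated perturbatively for binary Mott insulators [5], and by effective field theory for binary condensates [6]. Liu, Chen, He and Xu [7] treated $n$ components with the single-site Gutzwiller approach (SSGA). They found $n-1$ SCF lobes between neighboring Mott lobes. For the entropy between one species and the others in the $k$-th of these lobes, they obtained

$$
S=\ln\left[\frac{n}{n-k}\left(\frac{n-k}{k}\right)^{k/n}\right].\tag{1}
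$$

The relation of Eq. (1) to the lattice ground state was left open. The SSGA ground state of the lobe is $\binom nk$-fold degenerate, and Eq. (1) follows from choosing the symmetric sum. Other choices have the same mean-field energy and can have zero entropy. Moreover, the one-site density matrix of the exact ground state is diagonal in the occupation numbers, so it contains no interspecies entanglement.

On the rigorous side, Farhat, Périce and Petrat [8] proved that the one-component ground state energy per site converges to the Gutzwiller minimum as $z\to\infty$. The minimizers were then analyzed in Ref. [9]. Product-state approximations on general graphs of high degree are due to Brandão and Harrow [10]. These results control the energy at leading order, whereas the SCF degeneracy is lifted only at order $1/z$. In the present work we resolve that order and use it to determine the many-body entanglement.

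Section II introduces the model and the entropy. Section III gives the results and derives them from three lemmas. Section IV concludes, and the lemmas are proved in the appendices.

## II. Model and methods

We consider the lattice $(\mathbb Z/L\mathbb Z)^d$ with even $L\ge4$. It has $M=L^d$ sites and coordination number $z=2d$. Let $K$ be its adjacency matrix divided by $z$, and let $t=zJ$, where $J>0$ is the hopping amplitude. The Hamiltonian is

$$
H=H_0+T(K),\qquad H_0=\sum_i h_i,\qquad T(B)=-t\sum_{\alpha=1}^n\sum_{i,j}B_{ij}a_{i\alpha}^\dagger a_{j\alpha},\tag{2}
$$

$$
h=\frac U2\sum_\alpha n_\alpha(n_\alpha-1)+U'\sum_{\alpha<\beta}n_\alpha n_\beta-\mu N-\text{const}.
$$

Here $N=\sum_\alpha n_\alpha$ and $0<U'<U$. The constant is chosen so that the lowest eigenvalue of $h$ is zero.

As in Ref. [7], we label the SCF lobes by $m\ge1$ and $1\le k\le n-1$. The total filling is $\nu=n(m-1)+k$, and the chemical potential satisfies

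$$
0<\mu-(U-U')(m-1)-U'(\nu-1)<U'.
$$

The kernel $\mathcal V$ of $h$ is then spanned by the states $|I\rangle$, where $I$ is a set of $k$ species having $m$ bosons each and the other species have $m-1$. We write $\Pi$ for the projector on $\mathcal V$ and $\bar\Pi=1-\Pi$. Since $h$ is gapped and grows quadratically,

$$
(N+1)^2\bar\Pi\le Ch.\tag{3}
$$

The SSGA minimizes $\langle h\rangle-t\sum_\alpha|\langle a_\alpha\rangle|^2$ over one-site states. The lobe is therefore the region $t<t_c$, where

$$
t_c=\inf\frac{\langle h\rangle}{\sum_\alpha|\langle a_\alpha\rangle|^2}.\tag{4}
$$

Equation (3) and $\Pi a_\alpha\Pi=0$ give $t_c>0$. This definition applies whether the mean-field transition is continuous or of first order. Inside the lobe, every state of $\mathcal V$ is a minimizer.

We assume that $n$ divides $kM$ and fix the particle number of each species to $\nu M/n$. By the Perron-Frobenius theorem, the ground state $\Psi$ of this sector is unique and positive. It is thus invariant under lattice symmetries and permutations of the species. We denote its energy by $E$.

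To measure the entanglement, we divide the species into a group $P$ with $p$ members and a group $Q$ with $n-p$ members, where $1\le p\le n-1$. We trace out $Q$ on the whole lattice:

$$
S_p=-\operatorname{Tr}\rho_P\ln\rho_P,\qquad \rho_P=\operatorname{Tr}_Q|\Psi\rangle\langle\Psi|.
$$

We compare $S_p/M$ with the entanglement of the one-site Dicke states

$$
|\mathcal D_\theta\rangle=\binom nk^{-1/2}\sum_I e^{i\sum_{\alpha\in I}\theta_\alpha}|I\rangle.
$$

Their Schmidt weights and entropy are known [11]:

$$
\pi_r=\frac{\binom pr\binom{n-p}{k-r}}{\binom nk},\qquad s(n,k,p)=-\sum_r\pi_r\ln\pi_r.\tag{5}
$$

For $p=1$, Eq. (5) reduces to Eq. (1).

We will use the abbreviations $u=U'/U$, $\lambda=zJ^2$, $\eta=(8\ln z/z)^{1/2}$, and

$$
v=\frac{k(n-k)}n,\qquad \kappa=\frac{k(n-k)}{n-1},\qquad \gamma=1-2u+\Big(1-\frac1{m^2}\Big)\frac{u}{2-u}.
$$

Note that $|\gamma|<1\le\kappa$. We fix $0<\tau<1$ and assume $t\le\tau t_c$ throughout. Unless stated otherwise, constants $C$ and those in $O(\cdot)$ depend only on $n,m,k,U,U',\mu,\tau$. They do not depend on $d$, $L$ or $J$.

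## III. Analytical results

### A. Ground state properties of two- and three-component mixtures

We first describe the two cases computed in Ref. [7]. Both follow from Theorem 1 below, in the limit $z\to\infty$ at fixed $zJ$ anywhere inside a lobe.

For two components, the exact entanglement per site tends to $\ln2$ and the nearest-neighbor counterflow correlation tends to $(m/2)^2$. In the first lobe the energy per site is asymptotic to $-zJ^2(1/U+1/U')$, a term that is absent in the SSGA.

For three components, the entanglement per site tends to $\ln(3/\sqrt[3]4)$ for both $k=1$ and $k=2$. The correlation tends to $(m/3)^2$, the square of the order parameter of Ref. [7].

### B. A bosonic mixture with $n$ components

**Theorem 1.** *For every $d$, $L$ and $p$, and every $0<zJ\le\tau t_c$,*

$$
\left|\frac{S_p}M-s(n,k,p)\right|\le C\,\frac{(\ln z)^{3/2}}{\sqrt z}.\tag{6}
$$

*Furthermore,*

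$$
\frac EM=-zJ^2\left[\frac{m(\nu+k)}U+\frac{m^2v(\kappa+\gamma)}{U'}+O(\eta)\right],\tag{7}
$$

*and for neighboring sites $i,j$ and species $\alpha\ne\beta$,*

$$
\langle a_{i\alpha}^\dagger a_{i\beta}a_{j\beta}^\dagger a_{j\alpha}\rangle=\left[\frac{mk(n-k)}{n(n-1)}\right]^2+O(\eta).\tag{8}
$$

For $p=1$ the theorem identifies Eq. (1) as the limiting entanglement per site of the exact ground state. Other partitions can exceed the value $\ln 2$ that bounds Eq. (1). For example, $s(4,2,2)=\ln3-\frac13\ln2$.

The derivation starts from the superexchange operator of a pair of sites,

$$
g_{ij}=\Pi_i\Pi_jT_{ij}(h_i+h_j)^{-1}T_{ij}\Pi_i\Pi_j,\qquad T_{ij}=\sum_\alpha(a^\dagger_{i\alpha}a_{j\alpha}+\text{h.c.}).
$$

Let $\bar g(\phi)$ be its expectation in a state $\phi$, averaged over the lattice bonds. The first lemma shows that second-order perturbation theory is accurate at large $z$ even when $zJ$ is not small.

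**Lemma 1.** *Let $\epsilon_0=\min(\eta,t)$, and let $\Phi\in\ker H_0$ be a unit vector with the same particle numbers as $\Psi$. Then $\langle\Psi|H_0|\Psi\rangle\le C\lambda M$, and*

$$
-\tfrac12\bar g(\Psi)-C\epsilon_0\le\frac{E}{\lambda M}\le-\tfrac12\bar g(\Phi)+C\epsilon_0.\tag{9}
$$

Let us evaluate $g_{ij}$. On $\mathcal V$, let $E^{\alpha\beta}$ replace $\beta$ by $\alpha$ in $I$, giving zero unless $\beta\in I$ and $\alpha\notin I$. Let $D^\alpha=1_{\alpha\in I}-k/n$, and let $\Delta=|I_i\setminus I_j|$ on $\mathcal V\otimes\mathcal V$. All these operators are extended by zero. On $\mathcal V\otimes\mathcal V$ we have $\Delta=v-D_i\cdot D_j$.

Put $\sigma=1_{\alpha\in I_i}$ and $\sigma'=1_{\alpha\in I_j}$. Moving an $\alpha$ boson from $j$ to $i$ has squared amplitude $(m+\sigma)(m-1+\sigma')$ and costs the energy

$$
\omega_{\sigma\sigma'}=U+(U-U')(\sigma-\sigma').
$$

Returning the same species gives the diagonal element

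$$
2\Delta\left[\frac{m^2}{U'}+\frac{m^2-1}{2U-U'}\right]+\frac{2m}{U}\big[(k-\Delta)(m+1)+(n-k-\Delta)(m-1)\big].
$$

Returning a different species exchanges the two, with amplitude $2m^2/U'$. Hence

$$
g_{ij}=\left[\frac{2m(\nu+k)}U+\frac{2m^2\gamma v}{U'}\right]\Pi_i\Pi_j+\frac{2m^2}{U'}w_{ij},\tag{10}
$$

$$
w_{ij}=W_{ij}-\gamma D_i\cdot D_j,\qquad W_{ij}=\sum_{\alpha\ne\beta}E_i^{\alpha\beta}E_j^{\beta\alpha}.
$$

We can write $w_{ij}=\sum_a s_aF_i^aF_j^a$ with signs $s_a=\pm1$. The $n^2$ Hermitian operators $F^a$ are $\sqrt{|\gamma|}D^\alpha$ and, for $\alpha<\beta$, the operators $(E^{\alpha\beta}+E^{\beta\alpha})/\sqrt2$ and $i(E^{\alpha\beta}-E^{\beta\alpha})/\sqrt2$. For a one-site state $\rho$, let $f(\rho)$ be the vector with components $\operatorname{Tr}\rho F^a$. We set $w_*=\kappa v$.

The next two lemmas hold for any $|\gamma|<\kappa$, with constants depending only on $n,m,k,\gamma$ and the number $C_0$ below. The first shows that superexchange selects the Dicke states.

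**Lemma 2.** *Every one-site state satisfies $|f(\rho)|^2\le w_*$, and there are phases $\theta$ such that*

$$
1-\langle\mathcal D_\theta|\rho|\mathcal D_\theta\rangle\le C\big(w_*-|f(\rho)|^2\big).
$$

The second converts pair energies into entanglement.

**Lemma 3.** *(a) In any state, the mean of $\langle w_{ij}\rangle$ over $r$ sites $j\ne i$ is at most $w_*+C/r$. If this mean is at least $w_*-\delta$ with $\delta\ge0$, the mean of $\gamma\langle D_i\cdot D_j\rangle$ is $O(\delta+1/r)$.*

*(b) Let $0<\epsilon\le1/2$, and suppose that $\Psi$ satisfies $\langle(N_i+1)\bar\Pi_i\rangle\le C_0\epsilon$. Suppose also that each site $i$ has at least $\epsilon^{-2}$ partners $j\neq i$ with $\langle w_{ij}\rangle\ge w_*-C_0\epsilon$. Then*

$$
|S_p/M-s(n,k,p)|\le C\epsilon\ln(1/\epsilon).
$$

*Proof of Theorem 1.* Take $\Phi$ to be the uniform superposition of all configurations $(I_i)$ in which each species occurs $kM/n$ times. All pairs of sites are equivalent in $\Phi$, and $\langle W_{ij}\rangle_\Phi=\langle\Delta^2\rangle_\Phi$.

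In one such configuration, let $X_{\alpha\beta}$ count the sites with $\alpha\in I_i$ and $\beta\notin I_i$. Equal particle numbers give $X_{\alpha\beta}=X_{\beta\alpha}$, and $\sum_{\alpha\ne\beta}X_{\alpha\beta}=Mnv$. By the Cauchy-Schwarz inequality,

$$
\sum_{i\ne j}\Delta_{ij}^2=\sum_{\alpha\ne\beta}X_{\alpha\beta}^2\ge M^2\kappa v.
$$

Also $\sum_iD_i=0$ and $|D_i|^2=v$, so $\sum_{i\ne j}D_i\cdot D_j=-Mv$. It follows that

$$
\langle w_{ij}\rangle_\Phi\ge\frac{(M\kappa+\gamma)v}{M-1}\ge w_*.
$$

Lemma 1 and Eqs. (3) and (10) now give, on every bond in the ground state,

$$
\langle w_{ij}\rangle\ge w_*-C\epsilon_0,\qquad \langle(N_i+1)^2\bar\Pi_i\rangle\le C\lambda.\tag{11}
$$

For $\eta\le1/2$, apply Lemma 3(b) with $\epsilon=\eta$ and the $z\ge\eta^{-2}$ neighbors as partners. This proves Eq. (6). For the finitely many remaining $z$ it suffices to enlarge $C$, since $S_p/M$ is bounded at fixed filling.

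Lemma 3(a) with $r=z$ gives $\langle w_{ij}\rangle=w_*+O(\eta)$, so Eqs. (9) and (10) yield Eq. (7). It also gives $\langle W_{ij}\rangle=w_*+O(\eta)$. The $n(n-1)$ terms of $W_{ij}$ have equal expectations, and $\Pi a_\alpha^\dagger a_\beta\Pi=mE^{\alpha\beta}$. By Eq. (11), inserting the projectors in the left side of Eq. (8) changes it by $O(\sqrt\lambda)=O(\eta)$. This proves Eq. (8). ∎

### C. Weak hopping and the demixing point in a fixed dimension

Equation (11) is also informative at small $z$, including the square lattice considered in Ref. [7].

**Theorem 2.** *Fix $d\ge1$.*

*(a) In every SCF lobe and for every $p$, the entanglement obeys a volume law at weak hopping:*

$$
\liminf_{J\to0}\ \inf_L\frac{S_p}M\ \ge\ 2\ln2\left[\frac{(\kappa-|\gamma|)v}{n(n-1)}\right]^2>0.
$$

*(b) Let $m=1$, $k\in\{1,n-1\}$ and $\epsilon=(1-U'/U)^{d/(2d+4)}\le1/2$. Then, with $C$ depending only on $n$ and $d$,*

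$$
\limsup_{J\to0}\ \limsup_{L\to\infty}\left|\frac{S_p}M-s(n,k,p)\right|\le C\epsilon\ln(1/\epsilon).
$$

*Proof.* Below, $o(1)$ refers to $J\to0$, uniformly in $L$.

(a) Choose $\alpha\in P$ and $\beta\in Q$, and put $\mathcal O=E_i^{\alpha\beta}E_j^{\beta\alpha}$ on a bond. Equation (11) and $|D_i\cdot D_j|\le v$ give

$$
\langle\mathcal O\rangle\ge\frac{(\kappa-|\gamma|)v}{n(n-1)}-o(1).
$$

Let $X$ and $X'$ list the numbers of $P$ and $Q$ bosons on all sites, and let $\mathsf H$ denote Shannon entropy. The Holevo bound gives $S_p\ge\mathsf H(X)-\mathsf H(X|X')$. By Eq. (11),

$$
\mathsf H(X|X')\le\sum_i\mathsf H(N_i)=M\,o(1).
$$

Cover the lattice by $M/2$ disjoint bonds $e$. The chain rule gives $\mathsf H(X)\ge\sum_e\mathsf H(X_e|X_{e^c})$.

Since $\mathcal O^2=0$, the operator $\mathcal O$ joins Fock configurations in disjoint pairs. The two members of a pair have the same $X_{e^c}$ and different $X_e$. Let $A_\ell,B_\ell>0$ be their amplitudes in $\Psi$, so that $\langle\mathcal O\rangle=\sum_\ell A_\ell B_\ell$.

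Revealing the pair, or the configuration if it is unpaired, can only lower the conditional entropy. The binary entropy of $y$ is at least $4\ln2\,y(1-y)$. Therefore

$$
\mathsf H(X_e|X_{e^c})\ge4\ln2\sum_\ell\frac{A_\ell^2B_\ell^2}{A_\ell^2+B_\ell^2}\ge4\ln2\,\langle\mathcal O\rangle^2,
$$

where the last step is the Cauchy-Schwarz inequality. Summing over $e$ proves (a).

(b) Here $w_*=v$ and $1+\gamma=2(1-u)$. The operator $\mathcal S$ that swaps two sites equals $W+1-\Delta$ on $\mathcal V\otimes\mathcal V$. On a bond, Eq. (11) gives

$$
0\le\langle\Delta-W\rangle\le(1+\gamma)(\langle\Delta\rangle-v)+o(1).
$$

Since $\Delta\le1$, it follows that

$$
\langle W\rangle\ge v-2(1-u)-o(1),\qquad \|(1-\mathcal S)\Psi\|^2\le4(1-u)+o(1).
$$

If $j$ is within distance $\ell$ of $i$, fewer than $\ell$ bond swaps carry a neighbor of $i$ to $j$ without moving $i$. Thus $\langle W_{ij}\rangle\ge v-C\ell\sqrt{1-u}-o(1)$.

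Choose $\ell=d\lceil\epsilon^{-2/d}\rceil$. For large $L$ there are at least $\epsilon^{-2}$ such sites $j$, and $\ell\sqrt{1-u}\le C\epsilon$. Lemma 3(b), applied with $\gamma=0$, completes the proof. ∎

## IV. Conclusions

We have determined the interspecies entanglement per site of the exact SCF ground state at large coordination number. The result covers every $n$, every lobe and every partition of the species. The symmetric state used in Ref. [7] is selected, up to phases, by an energy of order $1/z$, which we calculated. In any fixed dimension the entanglement is extensive at weak hopping. For $m=1$ and $k=1$ or $n-1$, Eq. (5) becomes exact in any dimension when $J\to0$ and then $U'\to U$.

We do not claim that the error exponents are optimal. Equation (8) concerns neighboring sites and does not establish long-range order. The lobe boundaries and the superfluid phase are not covered.

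## Appendix A: Proof of Lemma 1

For a one-site operator $o$, write $(Bo)_i=\sum_jB_{ij}o_j$. We call a real symmetric matrix $B$ *admissible with weight $b$* if $\|B\|\le1$, $B_{ii}=0$ and $(B^2)_{ii}=b$ for all $i$. The matrix $K$ is admissible with weight $1/z$. All states below lie in the finite-dimensional particle-number sector of $\Psi$.

**1. Stability in the lobe.** We claim that every admissible $B$ satisfies

$$
H_0+T(B)\ge(1-\tau)H_0-Ct^2bM.\tag{A1}
$$

The proof uses coherent-state upper symbols, as in Ref. [12]. Put $B_0=(B+B^2)/2$ and $B'=B_0-b/2$. We have $B_0^2\le B^2$, $2B_0-B_0^2\ge B$ and $B_0\ge-1/8$. Hence

$$
B'_{ii}=0,\qquad (B'^2)_{ii}\le b,\qquad 2B'-B'^2\ge B-2b.
$$

Fix $i$. The modes $\tilde a_\alpha=(B'a_\alpha)_i$ commute with the operators of site $i$, and $[\tilde a_\alpha,\tilde a_\beta^\dagger]=(B'^2)_{ii}\delta_{\alpha\beta}$. Equation (4) implies, for all $\zeta\in\mathbb C^n$,

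$$
h_i-t_c\sum_\alpha\big(\zeta_\alpha a_{i\alpha}^\dagger+\bar\zeta_\alpha a_{i\alpha}-|\zeta_\alpha|^2\big)\ge0.
$$

Integrate this against the coherent-state resolution of the identity for the modes $\tilde a_\alpha$. This replaces $\zeta_\alpha$ by $\tilde a_\alpha$ and $|\zeta_\alpha|^2$ by $\tilde a_\alpha\tilde a_\alpha^\dagger$. (If these modes vanish, take $\zeta=0$.) Summing over $i$ gives

$$
H_0-t_c\,a^\dagger(2B'-B'^2)a\ge-nt_cbM,
$$

and therefore $H_0-t_c\,a^\dagger Ba\ge-t_cb(2\nu+n)M$. Apply this to $tB/(\tau t_c)$ and multiply by $\tau$ to obtain Eq. (A1).

Since $E\le\langle\Phi|H|\Phi\rangle=0$, the choice $B=K$ proves $\langle H_0\rangle_\Psi\le C\lambda M$.

**2. Splitting the hopping.** We write $K=K_1+K_2$ in one of two ways:

- (i) $K_1=K\,1_{|K|\le\eta}$, and $\eta_1=\eta$.
- (ii) $K_1=K$, $K_2=0$, and $\eta_1=1$.

In both cases $\|K_1\|\le\eta_1$ and $z^{-1/2}\le\eta_1\le C$. The spectrum of $K$ is symmetric and $K_1,K_2$ are odd functions of $K$, so by translation invariance both are admissible. The weight of $K_1$ is at most $1/z$.

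A uniformly chosen eigenvalue of $K$ is the mean of $d$ independent centered cosines. By Hoeffding's inequality, the weight of $K_2$ in case (i) is at most $2e^{-d\eta^2/2}=2/z^2$.

All relative errors below are $O(t\eta_1)$, apart from errors $O(\eta)$ that involve $K_2$. Taking the better of the two splittings gives $O(\epsilon_0)$.

**3. Basic estimates.** Let $\Pi_{\alpha\sigma}$ project on the states $|I\rangle$ with $1_{\alpha\in I}=\sigma$. Define particle and hole operators by

$$
x_{\alpha\sigma}^\dagger=a_\alpha^\dagger\Pi_{\alpha\sigma},\qquad y_{\alpha\sigma}^\dagger=a_\alpha\Pi_{\alpha\sigma}.
$$

Write $x_\alpha,y_\alpha$ for their sums over $\sigma$. Then $a_\alpha=y_\alpha^\dagger+x_\alpha+\bar a_\alpha$, with $\bar a_\alpha=\bar\Pi a_\alpha\bar\Pi$. The letter $c$ stands for any of the operators $x,y$. Each is bounded and satisfies $c=\Pi c\bar\Pi$.

In a state $\phi$, put $q=\langle H_0\rangle/M$ and $\|O\|_\phi^2=M^{-1}\sum_i\|O_i\phi\|^2$. For $o=c,\bar a,\bar a^\dagger$, Eq. (3) gives $o^\dagger o\le Ch$. Hence, for admissible $B$,

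$$
\|Bo\|_\phi^2\le C\|B\|^2q,\qquad \|Bc^\dagger\|_\phi^2\le C(b+\|B\|^2q).\tag{A2}
$$

The second bound follows from the first by commuting $(Bc)_i$ past $(Bc^\dagger)_i$. It also holds for $Ba$ and $Ba^\dagger$.

**4. Schrieffer-Wolff flow.** We apply a Schrieffer-Wolff rotation [13] to $K_1$ only. Set

$$
A=-t\sum_{i,j}(K_1)_{ij}\sum_{\alpha,\sigma,\sigma'}\frac{x^\dagger_{i\alpha\sigma}y^\dagger_{j\alpha\sigma'}}{\omega_{\sigma\sigma'}},
$$

and let $V$ be the same sum without denominators. With $\Omega=A-A^\dagger$ and $X=V+V^\dagger$, we have $[H_0,\Omega]=X$.

Along $\phi_s=e^{s\Omega}\phi_0$, expectations obey $\partial_s\langle O\rangle=\langle[O,\Omega]\rangle$. By Eq. (A2),

$$
|\partial_sq|=|\langle X\rangle|/M\le Ct\sqrt q\,(z^{-1}+q)^{1/2}\le C(q+\lambda).
$$

By Gronwall's inequality, if $q=O(\lambda)$ at one endpoint of $[0,1]$, then $q=O(\lambda)$ on the whole interval. We assume this from now on. Taylor's formula gives

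$$
\langle H_0+X\rangle_0=\langle H_0\rangle_1-\int_0^1(1-s)\langle[X,\Omega]\rangle_s\,ds.\tag{A3}
$$

Four estimates are needed.

*The remainder $T(K_1)-X$.* Terms of the form $t\,o^\dagger K_1o'$, with $o,o'\in\{c,\bar a\}$, are $O(t\eta_1qM)$. The only other terms are $t\,\bar a_i^\dagger(K_1y^\dagger)_i$ and their adjoints. For these we use

$$
\langle\bar a_i^\dagger(K_1y^\dagger)_i\rangle=\langle\bar a_i\phi|(K_1y^\dagger)_i\bar\Pi_i\phi\rangle,
$$

$$
\|(K_1y^\dagger)_i\bar\Pi_i\phi\|^2\le\|(K_1y)_i\phi\|^2+Cz^{-1}\langle\bar\Pi_i\rangle.
$$

Thus $\langle T(K_1)-X\rangle=O(t\eta_1\lambda M)$.

*The commutator.* The product of two operators $c^\dagger$ on one site vanishes, so $[V,A]=0$ and $[X,\Omega]=[V^\dagger,A]+\text{h.c.}$ Pairs of terms sharing exactly one site contribute finitely many expressions of the form

$$
t^2\sum_iO_i\Big[(K_1c^\dagger)_i(K_1c')_i-\sum_j(K_1)_{ij}^2c_j^\dagger c'_j\Big],
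$$

where $O_i$ is a bounded operator on site $i$. By Eq. (A2), they are $O(t^2\eta_1^2\lambda M)$.

Terms sharing both sites give $t^2(K_1)_{ij}^2g_{ij}$ in one order. In the other order they are supported on $\bar\Pi_i\bar\Pi_j$ and sum to $O(t^2qM/z)$.

In case (i), the Cauchy-Schwarz inequality gives $\sum_j|(K_1)_{ij}^2-K_{ij}^2|\le Cz^{-3/2}$, so we may replace $K_1$ by $K$. Therefore, up to the errors stated in step 2,

$$
\langle[X,\Omega]\rangle_s=\lambda M\,\bar g(\phi_s).
$$

*The change of $\bar g$.* Let $\Omega^{(i)}$ be the sum of the terms of $\Omega$ that involve site $i$, and $\Omega_{ij}$ the sum of those that involve both $i$ and $j$. Then $[g_{ij},\Omega]=[g_{ij},\Omega^{(i)}+\Omega^{(j)}-\Omega_{ij}]$.

The operator $g_{ij}$ is bounded, and $\|\Omega_{ij}\|\le Ctz^{-1/2}$. By Eq. (A2), the mean of $\|\Omega^{(i)}\phi\|$ over $i$ is also at most $Ctz^{-1/2}$. Hence $|\partial_s\bar g|\le Ctz^{-1/2}$.

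*The change of $T(K_2)$.* We have

$$
\langle[T(K_2),\Omega]\rangle=-2t\operatorname{Re}\sum_{i,\alpha}\langle(K_2a_\alpha^\dagger)_i[a_{i\alpha},\Omega]\rangle.
$$

The commutator $[a_{i\alpha},\Omega]$ is a finite sum of terms $tO_i(K_1c)_i$ and $tO_i(K_1c^\dagger)_i$, with $O_i$ bounded. In terms of the second kind, move $(K_1c^\dagger)_i$ to the far left. The resulting commutator is bounded by $C\sum_j|(K_1)_{ij}(K_2)_{ij}|\le Cz^{-3/2}$.

In both kinds, $(K_1c)_i$ now acts directly on the state. By Eq. (A2), the total is at most

$$
Ct^2M\big(z^{-1/2}\eta\sqrt\lambda+z^{-3/2}\big)\le C\eta\lambda M.
$$

Combining these four estimates with Eq. (A3), we find

$$
\langle H\rangle_0=\langle H_0+T(K_2)\rangle_1-\tfrac12\lambda M\,\bar g+O(\epsilon_0\lambda M),\tag{A4}
$$

where $\bar g$ may be evaluated at either endpoint.

For the lower bound in Eq. (9), take $\phi_0=\Psi$. By Eq. (A1), the first term of Eq. (A4) is at least $-C\lambda M/z$ in case (i), and it is nonnegative in case (ii). For the upper bound, take $\phi_1=\Phi$, for which that term vanishes, and use the variational principle. ∎

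## Appendix B: Proof of Lemma 2

It suffices to treat states supported on $\mathcal V$. Indeed, normalizing $\Pi\rho\Pi$ divides both $f$ and the fidelity by $\operatorname{Tr}\rho\Pi\le 1$. Taking complements of the sets $I$, we may also assume $k\le n/2$.

Purify $\rho$ as $\sum_I|I\rangle\otimes\xi_I$. Put $p_\alpha=\langle1_{\alpha\in I}\rangle$, $G_{\alpha\beta}=\langle E^{\alpha\beta}\rangle$ and $R_\alpha^2=\sum_{\beta\ne\alpha}|G_{\alpha\beta}|^2$. Then

$$
|f|^2=\sum_\alpha R_\alpha^2+|\gamma|\sum_\alpha(p_\alpha-k/n)^2.
$$

Fix $\alpha$ and rephase the other species so that $G_{\alpha\beta}\ge0$. Choose a nonnegative unit vector $(x_\beta)_{\beta\neq\alpha}$ with $\sum_\beta x_\beta G_{\alpha\beta}=R_\alpha$. For each set $Z$ of $k-1$ species not containing $\alpha$, write $Z\beta=Z\cup\{\beta\}$ and define

$$
\zeta_Z=\sum_{\beta\notin Z\alpha}x_\beta\xi_{Z\beta}.
$$

Then $R_\alpha=\sum_Z\langle\xi_{Z\alpha}|\zeta_Z\rangle$. Setting $\|\zeta\|^2=\sum_Z\|\zeta_Z\|^2$, we get $R_\alpha^2\le p_\alpha\|\zeta\|^2$.

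We need the following sum-of-squares form of the hard-core condensate bound of Ref. [14]:

$$
\|\zeta\|^2=\kappa(1-p_\alpha)-\Sigma_\alpha,\tag{B1}
$$

$$
\Sigma_\alpha=\sum_Z\sum_{\beta<\beta'}\Big[\tfrac{n-k}{n-1}\|x_\beta\xi_{Z\beta'}-x_{\beta'}\xi_{Z\beta}\|^2+\tfrac{k-1}{n-1}\|x_\beta\xi_{Z\beta}-x_{\beta'}\xi_{Z\beta'}\|^2\Big].
$$

Here $\beta,\beta'$ lie outside $Z\alpha$. To verify Eq. (B1), apply Lagrange's identity to $\|\zeta_Z\|^2$ in two ways, factoring the summand as $x_\beta\cdot\xi_{Z\beta}$ and as $1\cdot(x_\beta\xi_{Z\beta})$. Let $\alpha\notin I$ and $y=\sum_{\beta\in I}x_\beta^2$. The respective coefficients of $\|\xi_I\|^2$ are $k-(k-1)y$ and $(n-k)y$. Their average with the displayed weights is $\kappa$.

Since $\sum_\alpha p_\alpha(1-p_\alpha)=v-\sum_\alpha(p_\alpha-k/n)^2$, the deficit $\delta=w_*-|f|^2$ equals

$$
\delta=\sum_\alpha\Big[p_\alpha\Sigma_\alpha+\big(p_\alpha\|\zeta\|^2-R_\alpha^2\big)+(\kappa-|\gamma|)(p_\alpha-k/n)^2\Big].\tag{B2}
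$$

Every term is nonnegative, so $|f|^2\le w_*$.

For the fidelity bound we may assume that $\delta$ is small. Let $\approx$ denote equality up to $O(\sqrt\delta)$. Equation (B2) gives $p_\beta\approx k/n$ for all $\beta$, and $\Sigma_\alpha=O(\delta)$. We claim that $x_\beta\approx(n-1)^{-1/2}$, and that all $\xi_I$ with $\alpha\notin I$ are $\approx$ a common vector $\chi$.

If $k=1$, this follows from $\|\xi_{\{\beta\}}\|\approx n^{-1/2}$ and the first square in $\Sigma_\alpha$. If $k\ge2$, both squares are small. Subtracting and adding the vectors inside them gives

$$
(x_\beta+x_{\beta'})(\xi_{Z\beta'}-\xi_{Z\beta})\approx0,\qquad (x_\beta-x_{\beta'})(\xi_{Z\beta'}+\xi_{Z\beta})\approx0.
$$

Use the first relation with the largest $x_\beta$. Transpositions involving this $\beta$ generate all permutations of the species other than $\alpha$, so $\xi_I\approx\chi$ whenever $\alpha\notin I$. In both cases, normalization gives $\|\chi\|^2\approx1/\binom nk$. The second relation then shows that $x$ is approximately uniform, which proves the claim.

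It follows that every $\zeta_Z\approx(n-k)(n-1)^{-1/2}\chi$. The middle term of Eq. (B2) forces $\xi_{Z\alpha}\approx\sqrt{p_\alpha}\,\zeta_Z/\|\zeta\|\approx\chi$. The purification is therefore within $O(\sqrt\delta)$ of a Dicke state times an auxiliary vector, and the infidelity is $O(\delta)$. ∎

## Appendix C: Proof of Lemma 3

Following the idea of Ref. [10], we measure some sites and condition on the outcomes. Here the measured sites serve as a phase reference for the others.

**1. The reference measurement.** On a measured site $j$, choose an index $a$ uniformly and measure $F_j^a$. Let $Y_j\in\mathbb R^{n^2}$ have $a$-th component $n^2s_a$ times the outcome, and all other components zero. Let $Y$ be the mean of $Y_j$ over $r\geq1$ measured sites. Let $\rho_i$ be the state of an unmeasured site conditioned on all outcomes, and put $f=f(\rho_i)$. Then $\mathbb E\,Y\cdot f$ equals the mean $\bar w$ of $\langle w_{ij}\rangle$ over those $r$ sites.

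We use the finite de Finetti theorem [15]: the two-site marginal of a permutation-invariant state of $r\ge2$ systems of dimension $d_0$ is within trace distance $4d_0^2/r$ of a mixture of states $\rho\otimes\rho$. To apply it, symmetrize over the $r$ sites and collapse $\mathcal V^\perp$ to a single level. This does not change $\sum_{j\neq l}\langle F_j\cdot F_l\rangle$. With Lemma 2 we obtain

$$
\mathbb E|Y|^2=r^{-2}\sum_{j\ne l}\langle F_j\cdot F_l\rangle+O(1/r)\le w_*+C/r.
$$

Consequently,

$$
\mathbb E|Y-f|^2+\mathbb E(w_*-|f|^2)\le2(w_*-\bar w)+C/r.\tag{C1}
$$

The left side is nonnegative, which proves the first claim of (a).

Let $f_D,Y_D$ be the components belonging to the operators $D^\alpha$. Since $f_D$ vanishes in Dicke states, Lemma 2 gives $|f_D|^2\le C(w_*-|f|^2)$. The mean of $-\gamma\langle D_i\cdot D_j\rangle$ is

$$
\mathbb E\,Y_D\cdot f_D=\mathbb E|f_D|^2+\mathbb E(Y_D-f_D)\cdot f_D.
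$$

By Eq. (C1) and the Cauchy-Schwarz inequality, this is $O(\delta+1/r)$. This proves (a).

**2. Reduction to one site.** For (b), measure a random set $R$ that contains each site independently with probability $\epsilon$. Given $i\notin R$, the number $r$ of its measured partners is binomial with at least $\epsilon^{-2}$ trials, so $\mathbb E(r+1)^{-1}\le\epsilon$. By Eq. (C1) and Lemma 2, there are outcome-dependent phases $\theta$ such that

$$
\delta_i=1-\langle\mathcal D_\theta|\rho_i|\mathcal D_\theta\rangle\quad\text{satisfies}\quad\mathbb E\delta_i\le C\epsilon.\tag{C2}
$$

For fixed $R$, both the entropy of the $P$ modes on $R$ and the Shannon entropy of the outcomes are at most $C|R|$. The entropy of a mixture lies between the mean entropy of its members and that mean plus the Shannon entropy of the weights. Together with subadditivity and the Araki-Lieb inequality, this shows that $S_p$ differs by $O(|R|)$ from the mean conditional-state entropy of the $P$ modes outside $R$.

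In each conditional state, we bound this entropy above by subadditivity. We bound it below by the chain rule and weak monotonicity, $S(P_i|P_{<i})\ge-S(P_i|Q_i)$. Thus

$$
\sum_{i\notin R}\mathbb E\big[S(\rho_i^Q)-S(\rho_i)\big]-C|R|\le S_p\le\sum_{i\notin R}\mathbb E\,S(\rho_i^P)+C|R|.\tag{C3}
$$

**3. The one-site entropies.** For each $r$ with $\pi_r>0$, let $\Pi_r^P$ project on the states of the $P$ modes in which $r$ species have $m$ bosons and the rest have $m-1$. Define $\Pi_r^Q$ in the same way, with $k-r$ in place of $r$. Let $\Gamma^P,\Gamma^Q$ project on the spans of the Schmidt vectors of $\mathcal D_\theta$. There is one Schmidt vector in the range of each $\Pi_r$, and $\operatorname{Tr}\rho_i(1-\Gamma)\le\delta_i$ for either group.

The mean $\mathbb E\rho_i$ is the one-site marginal of $\Psi$. It is diagonal because the particle numbers are fixed, and it is uniform on $\mathcal V$ by species symmetry. Hence, for either group,

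$$
\mathbb E\operatorname{Tr}\rho_i\Pi_r=\pi_r+O(\epsilon).\tag{C4}
$$

For the upper bounds we use the Gibbs inequality $S(\rho)\le\operatorname{Tr}\rho\Lambda+\ln\operatorname{Tr}e^{-\Lambda}$. For the whole site and for its $P$ modes we take, respectively,

$$
\Lambda=\ln(1/\epsilon)\,(1-|\mathcal D_\theta\rangle\langle\mathcal D_\theta|)+N\bar\Pi,
$$

$$
\Lambda=-\sum_r\ln\pi_r\,\Pi_r^P+\ln(1/\epsilon)(1-\Gamma^P)+N_P\Big(1-\sum_r\Pi_r^P\Big),
$$

where $N_P$ counts the $P$ bosons on the site. In both cases $\operatorname{Tr}e^{-\Lambda}\le1+C\epsilon$. Equations (C2) and (C4), with the hypothesis on $(N+1)\bar\Pi$, give

$$
\mathbb E\,S(\rho_i)\le C\epsilon\ln(1/\epsilon),\qquad \mathbb E\,S(\rho_i^P)\le s(n,k,p)+C\epsilon\ln(1/\epsilon).\tag{C5}
$$

For the lower bound, suppose first that $\delta_i\le1/2$. Let $\hat\rho$ be the normalization of $\Gamma^Q\rho_i^Q\Gamma^Q$, and let $\sigma$ be the $Q$ marginal of $\mathcal D_\theta$. A projective measurement does not increase the mean entropy [16], so $S(\rho_i^Q)\ge(1-\delta_i)S(\hat\rho)$.

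On the range of $\Gamma^Q$, the state $\sigma$ has the fixed positive eigenvalues $\pi_r$, and $\|\hat\rho-\sigma\|_1\le C\sqrt{\delta_i}$. The relative entropy therefore obeys

$$
S(\hat\rho\,\|\,\sigma)\le\operatorname{Tr}(\hat\rho-\sigma)\sigma^{-1}(\hat\rho-\sigma)\le C\delta_i.
$$

Using $S(\hat\rho)=-\operatorname{Tr}\hat\rho\ln\sigma-S(\hat\rho\,\|\,\sigma)$, we obtain

$$
S(\rho_i^Q)\ge-\sum_r\ln\pi_r\operatorname{Tr}\rho_i\Pi_r^Q-C\delta_i.
$$

For $\delta_i>1/2$ the same bound holds after enlarging $C$. Equations (C2) and (C4) then give $\mathbb E\,S(\rho_i^Q)\ge s(n,k,p)-C\epsilon$.

Insert this bound and Eq. (C5) into Eq. (C3), and average over $R$ using $\mathbb E|R|=\epsilon M$. This proves (b). ∎
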